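\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\td}{\operatorname{td}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{example}[theorem]{Example}

\title{Generic uniqueness of structured canonical polyadic decompositions up to ranks of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider sums of rank-$1$ tensors of any order $N\geq3$ in which each term has its own parameters and an arbitrary analytic structure. Suppose that $N-1$ factors of each term sweep out cones of algebraic dimension at least $d$, and that the last factor matrix has Kruskal rank at least $d$. We prove that a generic sum of at most $c_Nd^{N-1}$ terms has a unique canonical polyadic decomposition (CPD), even when the competing decompositions are unstructured. The exponent is optimal, and unequal dimensions are covered too. In particular, a generic INDSCAL tensor has a unique CPD up to a constant fraction of the largest possible rank. We also construct a real $16\times16\times3$ tensor whose INDSCAL decomposition is unique and whose CPD is not. This answers a question of Domanov and De Lathauwer.
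\end{abstract}

\section{Introduction}
\subsection{Basic definitions}
Let $N\geq3$ and
\begin{equation}\label{eq:pd}
\mathcal T=\sum_{r=1}^R a_r^{(1)}\otimes\dots\otimes a_r^{(N)},\qquad 0\ne a_r^{(s)}\in\C^{I_s}.
\end{equation}
The least possible number of terms is the {\em rank} of $\mathcal T$, and a decomposition of that length is a {\em CPD}. The CPD is {\em unique} if all CPDs consist of the same rank-$1$ terms. We work over $\C$; a real CPD that is unique over $\C$ is also unique over $\mathbb R$. The {\em factor matrices} are $A^{(s)}=[a_1^{(s)}\ \dots\ a_R^{(s)}]$. The {\em $k$-rank} $k_A$ is the largest $k$ such that every $k$ columns of $A$ are linearly independent.

For an $I\times I\times K$ tensor with symmetric frontal slices (SFS), one may admit only terms $a\otimes a\otimes c$. This gives the SFS-rank and the {\em SFS-CPD}, also called INDSCAL. Symmetry is one of many structures that occur in applications, and we treat them together.

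\begin{definition}
A {\em structured model} consists of connected open sets $\Theta_r\subset\mathbb R^{p_r}$ and real analytic maps $a_r^{(s)}:\Theta_r\to\C^{I_s}$, none identically zero. Its CPD is {\em generically unique} if, for almost every $(\theta_1,\dots,\theta_R)$, the tensor \eqref{eq:pd} with factors $a_r^{(s)}(\theta_r)$ has rank $R$ and a unique CPD.
\end{definition}

The factors within a term may be coupled in any way, and some may be constant. Different terms may have different structures. Competing decompositions need not belong to the model.

\begin{definition}
The {\em $d$-rank} $d^{(s)}$ of mode $s$ is the minimum, over $r$, of the dimension of the Zariski closure of $\{\lambda a_r^{(s)}(\theta):\lambda\in\C,\ \theta\in\Theta_r\}$.
\end{definition}

An unstructured mode has $d^{(s)}=I_s$, and a constant one has $d^{(s)}=1$.

\subsection{Previous results on generic uniqueness of the CPD}
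For $N=3$, Kruskal \cite{Kr} proved uniqueness when the three $k$-ranks sum to at least $2R+2$. His theorem and its refinements \cite{DDII,LP} apply to structured models. For $n\times n\times n$ tensors they reach ranks of order $n$, as does the flattening method of \cite{KMW}.

For the unstructured model, generic uniqueness is known for ranks of order $n^{N-1}$, and nearly up to the parameter count; see \cite{CO,BCO}, and \cite{BC} combined with \cite{MM}. These theorems say nothing about a structured model, which may lie entirely in the exceptional set. Likewise, the theorem for symmetric tensors in \cite{COVsym} excludes only symmetric competitors. The theory of structured factorizations in \cite{DD16} assumes a factor matrix of full column rank.

\subsection{Previous results on symmetric structures}
Domanov and De Lathauwer \cite{DD} proved generic uniqueness for INDSCAL when $I\leq K\leq R$ and
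\[
R\leq I+K+\tfrac12\bigl(1-\sqrt{8I+8K+1}\bigr),
\]
and gave related bounds for other formats. For $K=I$ this bound is below $2I$, whereas the parameter count allows about $I^2/4$. They also recorded the question whether a tensor can have a unique SFS-CPD and a non-unique CPD \cite[Section 1.1]{DD}.

For fully symmetric tensors, Comon's conjecture \cite{CGLM} asserts that nonsymmetric decompositions are never shorter than symmetric ones. It is false in general; see \cite{Lo} and the work of Shitov cited there. For generic tensors it has been proved in ranges accessible to flattenings \cite{COVeff,CMM}. Li \cite{Li1} recently treated general cubics and competitors with terms $a\otimes a\otimes b$, leaving unrestricted competitors open.

\subsection{Contributions of the paper}
\subsubsection{Results on generic uniqueness of the CPD}
Our main result replaces the sum in Kruskal's bound by a product.

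\begin{theorem}\label{th:main}
Let $d_2\geq\dots\geq d_N\geq2$ be integers. Consider a structured model such that
\[
d^{(1)}\geq d_2,\qquad d^{(s)}\geq d_s\quad(2\leq s\leq N-1),
\]
and $k_{A^{(N)}}\geq\min(d_N,R)$ for almost all parameters. If
\begin{equation}\label{eq:bound}
R\leq\frac{d_2\cdots d_N}{(50N)^{N-1}},\qquad\text{or if }N=3\text{ and }R\leq\frac{d_2d_3}{500},
\end{equation}
then the CPD is generically unique.
\end{theorem}

The assumption on $A^{(N)}$ holds whenever $d^{(N)}\geq d_N$, by Lemma \ref{lem:typical}. The bound is optimal up to a factor depending only on $N$. Indeed, a $d_2\times d_2\times d_3\times\dots\times d_N$ tensor has rank at most $d_2\cdots d_N$. We do not obtain sharp constants, and for small formats the earlier bounds are better.

For $N=3$, one varying mode would not suffice. If $A^{(2)}=A^{(3)}$ is an $n\times R$ Vandermonde matrix with distinct nodes and $R\geq2n$, then both $k$-ranks equal $n$. But the $a_r^{(2)}\otimes a_r^{(3)}$ are dependent, so the rank is less than $R$ for every $A^{(1)}$.

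\begin{example}[INDSCAL]
Fix any matrix $C$ with $R$ columns $c_r$ and $k_C\geq2$. For almost all real or complex $a_r$ of length $I\geq2$, the tensor $\sum a_r\otimes a_r\otimes c_r$ has a unique CPD if
\[
R\leq I\min(I,k_C)/500.
\]
For a generic $K\times R$ matrix $C$ with $K\geq2$, it suffices that $R\leq I\min(I,K)/500$.
\end{example}

\begin{example}[zero patterns]
Prescribe arbitrary zero patterns for the factor matrices, leaving at least $d\geq2$ free entries in each column. The CPD is generically unique for $R\leq(d/(50N))^{N-1}$.
\end{example}

\begin{example}[irregular arrays]
Let $a(\theta)=(e^{i\omega_1\theta},\dots,e^{i\omega_n\theta})$, where $\omega_2-\omega_1,\dots,\omega_n-\omega_1$ are linearly independent over $\Q$. Distinct monomials in the $e^{i(\omega_j-\omega_1)\theta}$ have distinct frequencies, so the $d$-rank is $n$. If all modes are of this type, generic uniqueness holds for $R\leq(n/(50N))^{N-1}$, even with a single real parameter per term.
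\end{example}

The same bound $(n/(50N))^{N-1}$ holds for $n\times\dots\times n$ terms with any pattern of equal or complex conjugate factors. This includes Hermitian and fully symmetric terms.

\subsubsection{Results on uniqueness of the SFS-CPD}
Theorem \ref{th:main} shows that symmetry need not be imposed on a generic INDSCAL tensor in a wide range of ranks. For particular tensors it can be decisive.

\begin{theorem}\label{th:sfs}
There is a real $16\times16\times3$ SFS-tensor of SFS-rank $18$ that has a unique SFS-CPD and infinitely many CPDs. Both assertions hold over $\mathbb R$ and over $\C$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec:aux} bounds the total dimension of families of rank-$1$ tensors in a linear space. This is the main tool, and it is what controls competitors that are not in general position. Section \ref{sec:cpd} gives a deterministic uniqueness condition and derives Theorem \ref{th:main} from it. Section \ref{sec:sfs} proves Theorem \ref{th:sfs} and can be read independently.

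\section{Auxiliary results from algebraic geometry}\label{sec:aux}
We use the standard theorems on dimensions of fibers and intersections, and on general linear sections and projections \cite{Ha}.

\subsection{Transcendence degree}
Let $F\subset\C$ be a field and let $x$ be a finite collection of numbers, vectors or projective points. We write $\td(x\mid F)$ for the transcendence degree of $F(x)$ over $F$. A projective point $[a]$ contributes the ratios of its coordinates. Enlarging $F$ cannot increase $\td$, and
\[
\td(x,y\mid F)=\td(x\mid F)+\td(y\mid F(x)).
\]
The number $\td(x\mid F)$ is the dimension of the smallest closed set defined over $F$ that contains $x$. It is unchanged when $F$ is replaced by its algebraic closure. Such counts are classical in algebraic complexity; see \cite{Li1,Li2} for recent applications to tensor rank.

For a particular decomposition \eqref{eq:pd}, let $F_r$ be the field generated over $\Q$ by the entries of all factors of all terms other than the $r$th. Put
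\[
\tau_s=1+\min_r\td([a_r^{(s)}]\mid F_r).
\]

\begin{lemma}\label{lem:typical}
Always $k_{A^{(s)}}\geq\min(\tau_s,R)$. In a structured model, $\tau_s\geq d^{(s)}$ for almost all parameters.
\end{lemma}
\begin{proof}
If $a_r^{(s)}$ lies in the span of $k-1$ other columns, then $\tau_s\leq k-1$. This proves the first statement.

There are countably many polynomials over $\Q$ in the entries of the factors. Outside a null set of parameters, such a polynomial vanishes only if it vanishes identically on the model. Fix parameters outside this set. A homogeneous polynomial over $F_r$ that vanishes at $a_r^{(s)}(\theta_r)$ then vanishes at $a_r^{(s)}(\theta)$ for all $\theta\in\Theta_r$, as one sees by clearing denominators. Hence $\td([a_r^{(s)}]\mid F_r)\geq d^{(s)}-1$.
\end{proof}

\subsection{Families of rank-$1$ tensors in a linear space}
Let
\[
H=\C^{t_2}\otimes\dots\otimes\C^{t_N},\qquad \nu=\sum_{s=2}^N(t_s-1).
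\]
The variety $X\subset\PP H$ of rank-$1$ tensors has dimension $\nu$. Let $\sigma_k\subset H$ be the closure of the set of tensors of rank at most $k$. It is a cone defined over $\Q$, of dimension at most $k(\nu+1)$.

\begin{lemma}\label{lem:fibers}
Let $\Lambda\subset H$ be a subspace and let $z_1,\dots,z_p\in H$ be linearly independent. Let $Z_j\subset X\cap\PP(\Lambda+\C z_j)$ be irreducible closed sets with $[z_j]\in Z_j$. Then
\[
\sum_j\dim Z_j\leq2\nu\dim\Lambda.
\]
\end{lemma}
\begin{proof}
Single out a mode, of size $t$, and view the elements of $H$ as matrices with $t$ rows. Let $g_j$ be the dimension of the image of $Z_j$ under $[b\otimes w]\mapsto[b]\in\PP^{t-1}$. The dimension of $Z_j$ is at most the sum of these numbers over all modes. It therefore suffices to show that $\sum g_j\leq2(t-1)\dim\Lambda$.

Choose general coordinates in $\C^t$ and let $\pi_i$ keep the first $i$ rows. For $1\leq i\leq t-1$ put $U_i=\spn\{z_j:g_j\geq i\}$. By independence, $\sum_jg_j=\sum_i\dim U_i$. We claim that
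\begin{equation}\label{eq:incl}
\pi_iU_i\subset\pi_i\Lambda.
\end{equation}
Let $g_j\geq i$. We may assume that $z_j\notin\Lambda$. Then the image of $Z_j\setminus\PP\Lambda$ in $\PP^{t-1}$ is a constructible set of dimension $g_j$, so it meets a general linear space of codimension $i$. Thus $\pi_i(z_j+y)=0$ for some $y\in\Lambda$, which proves \eqref{eq:incl}.

Fix $i$ and put $\varphi(l)=\dim\pi_lU_i$. The dimension of the projection of $U_i$ to a set of rows is a submodular function of that set. In general coordinates it depends only on the size of the set. Hence $\varphi$ is concave, and
\[
\dim U_i=\varphi(t)\leq\varphi(i)+(t-i)\bigl(\varphi(i)-\varphi(i-1)\bigr).
\]
Put $\lambda_l=\dim\pi_l\Lambda$. By \eqref{eq:incl}, $\varphi(i)\leq\lambda_i$. Comparing the matrices on the two sides of \eqref{eq:incl} whose first $i-1$ rows vanish gives $\varphi(i)-\varphi(i-1)\leq\lambda_i-\lambda_{i-1}$. Therefore
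\[
\dim U_i\leq\dim\Lambda+(t-1)(\lambda_i-\lambda_{i-1}).
\]
Summation over $i$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $L\subset H$ be a subspace, $e\geq0$, $1\leq\kappa<2$, and let $h\geq1$ be an integer. Suppose that
\begin{equation}\label{eq:small}
\dim(L\cap\sigma_k)\leq e+\kappa k\qquad(1\leq k\leq h).
\end{equation}
Let $Y_1,\dots,Y_p\subset X\cap\PP L$ be irreducible closed sets, not necessarily distinct, from which one can choose linearly independent points, one from each. Then
\[
\sum_j\dim Y_j\leq\frac{e}{2-\kappa}\left(4\nu+\frac ph\right).
\]
\end{lemma}
\begin{proof}
Let $\widehat Y_j$ be the affine cone over $Y_j$ and put $\eta=e/((2-\kappa)h)$. We construct a subspace $\Lambda\subset L$, starting from $\Lambda=0$. If the image of some $\widehat Y_j$ in $L/\Lambda$ has dimension $\delta>1+\eta$, we add to $\Lambda$ the tangent space of $\widehat Y_j$ at a general point. This increases $\dim\Lambda$ by $\delta$.

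Suppose that $k\leq h$ steps have been made, with increments $\delta_1,\dots,\delta_k$. As in Terracini's lemma, $\Lambda$ is the image of a differential of the addition map on a product of $k$ cones. This map takes values in $L\cap\sigma_k$. Hence
\[
\sum_{i=1}^k(\delta_i-\kappa)\leq e.
\]
Each $\delta_i$ is an integer greater than $1$, so
\[
\delta_i-\kappa\geq(2-\kappa)(\delta_i-1)>e/h,\qquad \delta_i-\kappa\geq(2-\kappa)\delta_i/2.
\]
The first inequality shows that the construction stops after fewer than $h$ steps. The second gives $\dim\Lambda\leq2e/(2-\kappa)$ for the final subspace.

Choose general points $[z_j]\in Y_j$. They are linearly independent, since independence is an open condition. If $Y_j\subset\PP\Lambda$, put $Z_j=Y_j$. Otherwise the projection of $Y_j$ from $\PP\Lambda$ has an image of dimension at most $\eta$, and we let $Z_j$ be the closure of a component through $[z_j]$ of the fiber containing $[z_j]$. In both cases $\dim Y_j\leq\dim Z_j+\eta$. Lemma \ref{lem:fibers} gives $\sum\dim Y_j\leq2\nu\dim\Lambda+p\eta$, as required.
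\end{proof}

\section{Uniqueness of the CPD and proof of Theorem \ref{th:main}}\label{sec:cpd}
We compress all modes except the first. A competing decomposition would express some first factors through the other terms and the compressed data. Lemma \ref{lem:sections} will show that these data contain too few parameters.

\begin{proposition}\label{prop:det}
Consider a decomposition \eqref{eq:pd}. Let $t_2,\dots,t_N,h$ be positive integers, and put $t=t_2$, $K=t_3\cdots t_N$ and $\nu=\sum_{s\geq2}(t_s-1)$. Assume that
\begin{itemize}
\item[\textup{(i)}] $k_{A^{(N)}}\geq\min(t_N,R)$, and $\tau_s-1\geq\sum_{l\geq s}(t_l-1)$ for $2\leq s\leq N-1$;
\item[\textup{(ii)}] $R+h(\nu+1)<(t-1)K$;
\item[\textup{(iii)}] either $N=3$ and $\kappa=1$, or $2(\nu+1)\leq3(t-1)$ and $\kappa=3/2$;
\item[\textup{(iv)}] $\tau_1-1>2\nu+(4\nu+R/h)/(2-\kappa)$.
\end{itemize}
Then $\mathcal T$ has rank $R$ and its CPD is unique.
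\end{proposition}

\begin{proof}
{\bf Step 1: Compression.}
We choose matrices $P_s\in\Q^{t_s\times I_s}$ in the order $s=N,N-1,\dots,2$. Each is chosen from a nonempty Zariski open set that may depend on the earlier choices. The admissible tuples $(P_2,\dots,P_N)$ are therefore Zariski dense.

We require the first entry of every $P_sa_r^{(s)}$ to be nonzero, and write $b_r^{(s)}$ for this vector divided by its first entry. We choose $P_N$ so that any $\min(t_N,R)$ of the $b_r^{(N)}$ are independent. For $2\leq s<N$, condition (i) gives
\[
\td\bigl([a_r^{(s)}]\mid F_r(b_r^{(s+1)},\dots,b_r^{(N)})\bigr)\geq t_s-1.
\]
A general linear projection maps a projective variety of dimension at least $t_s-1$ dominantly to $\PP^{t_s-1}$. We can thus choose $P_s$ so that, for every $r$, the last $t_s-1$ entries of $b_r^{(s)}$ are algebraically independent over the displayed field. By the chain rule, all these $R(t_s-1)$ entries are algebraically independent over the field generated by the $b_q^{(l)}$ with $l>s$ and $1\leq q\leq R$.

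It follows by downward induction on $s$ that any $\min(t_s\cdots t_N,R)$ of the tensors $b_r^{(s)}\otimes\dots\otimes b_r^{(N)}$ are independent. Indeed, it is enough to check this for one specialization of the $b_r^{(s)}$. Split the chosen indices into $t_s$ groups of size at most $t_{s+1}\cdots t_N$, and assign to the groups $t_s$ independent vectors with first entry $1$.

Put
\[
b_r=b_r^{(2)},\qquad w_r=b_r^{(3)}\otimes\dots\otimes b_r^{(N)},\qquad z_r=b_r\otimes w_r\in H,
\]
and let $U=\spn\{z_1,\dots,z_R\}$. Any $\min(K,R)$ of the $w_r$ are independent. Since $R<tK$ by (ii), we have $\dim U=R$.

{\bf Step 2: Elements of low rank in $U$.}
We prove an analogue of condition (U$_m$) of \cite{DDII,DD}:
\begin{equation}\label{eq:sparse}
\text{for $k\leq h$, each $M\in U\cap\sigma_k$ is a combination of at most $\kappa k$ of the $z_r$.}
\end{equation}
Write $M=\sum_{r\in S}\lambda_rb_r\otimes w_r$ with all $\lambda_r\ne0$. Note that $\td(M\mid\Q)\leq k(\nu+1)$.

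Suppose that $|S|>K$, and choose $S_0\subset S$ of size $K$. By linear algebra, the $b_r$ with $r\in S_0$ are rational functions of $M$, the $\lambda_q$, the $w_q$ and the remaining $b_q$. Step 1 then gives $(t-1)K\leq R+k(\nu+1)$, contrary to (ii).

Hence $|S|\leq K$, and the $w_r$ with $r\in S$ are independent. If $N=3$, the matrix $M$ has rank $\min(|S|,t)\leq k$. Since (ii) implies $h<t$, we obtain $|S|\leq k$. In the other case of (iii), all $b_r$ with $r\in S$ are rational functions of $M$ and the $w_q$. Thus $(t-1)|S|\leq k(\nu+1)$, and $|S|\leq3k/2$. This proves \eqref{eq:sparse}.

{\bf Step 3: The compressed spans coincide.}
Consider any decomposition of $\mathcal T$ with $R'\leq R$ terms. Compression gives
\begin{equation}\label{eq:two}
\sum_{r=1}^Ru_r\otimes z_r=\sum_{j=1}^{R'}u_j'\otimes z_j'.
\end{equation}
Here $u_r$ is $a_r^{(1)}$ times the product of the normalizing entries, and each $z_j'$ has rank at most $1$. Put
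\[
U'=\spn\{z_j'\},\quad L=U+U',\quad e=\dim L/U,\quad e'=\dim L/U'.
\]
Since $\dim U'\leq R$, we have $e\leq e'$. Renumber the terms so that $z_1',\dots,z_p'$ is a basis of $U'$.

Suppose that $e'>0$. Choose $S$ of size $e'$ so that the $z_r$, $r\in S$, form a basis of $L/U'$. Let $F$ be generated over $\Q$ by the factors of the original terms outside $S$ and by the $z_r$, $r\in S$. The latter contribute transcendence degree at most $e'\nu$, so
\begin{equation}\label{eq:lower}
\td\bigl(([u_r])_{r\in S}\mid F\bigr)\geq e'(\tau_1-1-\nu).
\end{equation}
For $q\notin S$ write $z_q\equiv\sum_{r\in S}c_{rq}z_r$ modulo $U'$. The coefficients $c_{rq}$ lie in $F([z_1'],\dots,[z_p'])$. Reduction of \eqref{eq:two} modulo $U'$ gives $u_r=-\sum_{q\notin S}c_{rq}u_q$ for $r\in S$. Hence the left side of \eqref{eq:lower} is at most $\td([z_1'],\dots,[z_p']\mid F)$.

To bound this number, first adjoin to $F$ a set of $e$ points $[z_j']$ that span $L/U$. This contributes at most $e\nu$. The space $L$, and every component of $X\cap\PP L$, is defined over the algebraic closure of the resulting field. If $Y_j$ is a component containing $[z_j']$, then all the points together contribute at most $\sum_j\dim Y_j$ more.

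By \eqref{eq:sparse}, $\dim(U\cap\sigma_k)\leq\kappa k$ for $k\leq h$. Since $L\cap\sigma_k$ is a cone and $U$ has codimension $e$ in $L$, condition \eqref{eq:small} holds. Lemma \ref{lem:sections} now yields
\[
e'(\tau_1-1-\nu)\leq e\left(\nu+\frac{4\nu+R/h}{2-\kappa}\right).
\]
As $e\leq e'$, this contradicts (iv). Thus $e'=0$, whence $U'=U$ and $R'=R$.

{\bf Step 4: The terms coincide.}
The $z_j'$ form a basis of $U$. By \eqref{eq:sparse} with $k=1$, each is a multiple of a single $z_r$. The two sides of \eqref{eq:two} therefore have the same terms up to a permutation. This holds for a Zariski dense set of tuples $(P_2,\dots,P_N)$. For a fixed permutation, equality of the compressed terms is a closed condition. There are finitely many permutations, so one of them works for all tuples. Since the $P_s$ are now arbitrary, the uncompressed terms agree as well.
\end{proof}

{\em Proof of Theorem \ref{th:main}.}
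By Lemma \ref{lem:typical}, we may assume that $\tau_1\geq d_2$ and $\tau_s\geq d_s$ for $2\leq s<N$. The case $R=1$ is trivial. If $2\leq R\leq d_2$, then $A^{(1)}$ and $A^{(2)}$ have full column rank and $k_{A^{(N)}}\geq2$. Kruskal's theorem applies after modes $3,\dots,N$ are merged. For $R>d_2$ we check the conditions of Proposition \ref{prop:det}.

{\bf Case $N=3$.} It suffices to treat the second bound in \eqref{eq:bound}, which gives $d_2\geq d_3>500$. Put
\[
t=\lfloor d_2/15\rfloor,\qquad K=t_3=\min(t,d_3),\qquad h=\lfloor K/5\rfloor,\qquad\kappa=1.
\]
Then $t\geq K\geq33$, $d_2\leq15.43t$, $R\leq0.48tK$, $h\geq0.175K$ and $\nu\leq2t-2$. Conditions (i) and (iii) are clear. Conditions (ii) and (iv) follow from
\[
R+h(\nu+1)\leq0.88tK<(t-1)K,\qquad6\nu+R/h\leq14.75t-12<d_2-1.
\]

{\bf Case $N\geq4$.} Put
\[
t_s=\lceil d_s/(50N)\rceil\ \ (s\geq3),\quad t=\lceil d_2/25\rceil+3,\quad h=\lfloor K/3\rfloor,\quad\kappa=3/2.
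\]
Then $d_2<R\leq d_2K/200$. Hence $K>200$, so $d_2>200$ and $h\geq K/4$. For $s\geq3$ we have $\sum_{l\geq s}(t_l-1)<d_s/50$. It follows that $2(\nu+1)\leq3(t-1)$ and $\nu<0.06d_2+3$. This proves (i) and (iii). Finally,
\begin{gather*}
R+h(\nu+1)\leq d_2K/200+(t-1)K/2<(t-1)K,\\
10\nu+2R/h<0.64d_2+30<d_2-1,
\end{gather*}
which give (ii) and (iv).\qquad\endproof

\section{Uniqueness of the SFS-CPD and proof of Theorem \ref{th:sfs}}\label{sec:sfs}
This section has its own notation. We write $x\wedge y=xy^T-yx^T$ and put $m=15$.

\subsection{Construction}
Let $D=\operatorname{Diag}(d_1,\dots,d_m)$ have distinct diagonal entries. Let $\alpha,v\in\C^m$ with all $\alpha_i\ne0$, and let $\chi,\mu$ be polynomials with $\deg\chi=3$ and $\deg\mu\leq1$. The equations
\begin{equation}\label{eq:M}
DM-MD=v\wedge\alpha,\qquad M\alpha=\chi(D)v+\mu(D)\alpha
\end{equation}
determine a symmetric matrix $M$: the first gives its off-diagonal entries and the second its diagonal. Let $\mathcal T$ have the frontal slices
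\begin{equation}\label{eq:T}
T_1=\begin{bmatrix}0&0\\0&I\end{bmatrix},\qquad
T_2=\begin{bmatrix}0&0\\0&D\end{bmatrix},\qquad
T_3=\begin{bmatrix}0&v^T\\v&M\end{bmatrix},
\end{equation}
with rows and columns numbered $0,\dots,m$. We call the data {\em admissible} if they satisfy the following open conditions:
\begin{itemize}
\item[(a)] the twelve vectors $D^j\alpha$, $D^jv$, $D^jMv$, $0\leq j\leq3$, are independent;
\item[(b)] the submatrix of $M$ in rows $1$--$4$ and columns $5$--$8$ is nonsingular;
\item[(c)] $\Phi(s)=\chi(s)-\sum_i\alpha_i^2/(s-d_i)$ has $m+3$ simple zeros $s_1,\dots,s_{m+3}$.
\end{itemize}
By (b), $M$ is not the sum of a diagonal matrix and a matrix of rank at most $3$.

For small real $\varepsilon>0$, the data
\begin{equation}\label{eq:data}
d_i=i,\quad\alpha_i=\varepsilon,\quad v_i=i^4,\quad\chi(s)=s(s+1)(s+2),\quad\mu=0
\end{equation}
are admissible. Indeed, $\varepsilon M\to\operatorname{Diag}(\chi(i)i^4)$ as $\varepsilon\to0$. After rescaling, the vectors in (a) tend to the values at $1,\dots,15$ of the polynomials $s^j$, $s^{4+j}$ and $\chi(s)s^{8+j}$. These have distinct degrees at most $14$, which proves (a). For $i\ne k$ we have $M_{ik}=\varepsilon\sum_{j=0}^3i^jk^{3-j}$, so (b) follows from the Vandermonde determinant. The zeros of $\Phi$ are simple and real, and lie near $-2,-1,\dots,15$.

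Put $X_i(s)=\alpha_i/(s-d_i)$, $\zeta=\sum_iv_iX_i+\mu$, and $\omega_j=1/\Phi'(s_j)$.

\begin{lemma}\label{lem:dec}
For admissible data,
\begin{equation}\label{eq:dec}
\mathcal T=\sum_{j=1}^{m+3}a_j\otimes a_j\otimes\omega_j\bigl(1,s_j,\zeta(s_j)\bigr),\qquad a_j=(1,X_1(s_j),\dots,X_m(s_j)).
\end{equation}
For all sufficiently small $\lambda$, replacing $T_1$ by $T_1+\lambda T_2$ in \eqref{eq:dec} gives, up to a common change of basis in the first two modes, another decomposition of this form with admissible data.
\end{lemma}
\begin{proof}
Write $\ell(g)=\sum_j\omega_jg(s_j)$. Let $g$ be a rational function that is $O(s)$ at infinity and whose only finite poles are at the $d_i$, of order at most $2$. The residue theorem for $g/\Phi$ gives
\[
\ell(g)=\sum_i\alpha_i^{-2}\lim_{s\to d_i}(s-d_i)^2g(s).
\]
This verifies all entries in \eqref{eq:T} outside the block $M$. It remains to check \eqref{eq:M} for the matrix with entries $\ell(\zeta X_iX_k)$. The first equation follows from $(d_i-d_k)X_iX_k=\alpha_kX_i-\alpha_iX_k$. For the second, use $\sum_k\alpha_kX_k=\chi$ at the points $s_j$:
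\[
\sum_k\alpha_k\ell(\zeta X_iX_k)=\sum_k\bigl(v_k\ell(\chi X_iX_k)+\alpha_k\ell(\mu X_iX_k)\bigr)=\chi(d_i)v_i+\mu(d_i)\alpha_i.
\]

The replacement changes $(\omega_j,s_j,\zeta(s_j))$ to nearby values $(\widetilde\omega_j,\widetilde s_j,\widetilde\zeta_j)$ that still satisfy
\[
\sum\widetilde\omega_j=\sum\widetilde\omega_j\widetilde s_j=\sum\widetilde\omega_j\widetilde\zeta_j=0.
\]
We have $1/\Phi=\sum\omega_j/(s-s_j)$; define $\widetilde\Phi$ by the same formula with the new values. By the first two identities, the numerator of $1/\widetilde\Phi$ has degree at most $m$. It is close to the old numerator, which has $m$ simple roots. Thus $\widetilde\Phi$ has the form in (c), with nearby $D,\alpha,\chi$.

The value vectors of $1,X_1,\dots,X_m,s$ at the $s_j$ are independent, since a combination of these functions has a numerator of degree at most $m+1$. They form a basis of $\{x:\sum\omega_jx_j=0\}$. For the new data, this expresses $\widetilde\zeta$ through nearby $v,\mu$. The first $m+1$ of these vectors form a basis of $\{x:\sum\omega_jx_j=\sum\omega_js_jx_j=0\}$. This space is unchanged by the replacement, which supplies the required change of basis.
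\end{proof}

\subsection{Uniqueness of the SFS-CPD}
We use commuting extensions of the slices, an idea that goes back to Strassen \cite{St}; see also \cite{Ko}.

\begin{proposition}\label{prop:sfs}
For admissible data, \eqref{eq:dec} is the only complex decomposition of $\mathcal T$ into at most $m+3$ SFS rank-$1$ terms.
\end{proposition}
\begin{proof}
Let $\mathcal K=\spn\{D^j\alpha,D^jv:0\leq j\leq3\}$. By \eqref{eq:M} and (a), for every polynomial $\pi$ of degree at most $2$,
\begin{equation}\label{eq:K}
M(\lambda\alpha+\pi(D)v)\equiv\pi(D)Mv\pmod{\mathcal K},\quad\text{and this class is zero only if }\pi=0.
\end{equation}

Let $\mathcal T=\sum_{j=1}^{m+3}a_j'\otimes a_j'\otimes c_j$, with all $c_j\ne0$. A shorter decomposition is padded with $a_j'=0$ and $c_j=(1,0,0)$. By Lemma \ref{lem:dec}, we may assume that $c_{1j}=0$ implies $c_{2j}=0$. Call such terms {\em special}, scale them so that $c_j=(0,0,1)$, and let $k$ be their number.

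Let $E$ be the coordinate space indexed by the other terms. Equip it with the bilinear form $\langle x,y\rangle=\sum c_{1j}x_jy_j$ and the commuting self-adjoint operators
\[
\widehat D=\operatorname{Diag}(c_{2j}/c_{1j}),\qquad\widehat M=\operatorname{Diag}(c_{3j}/c_{1j}).
\]
Let $f,x_1,\dots,x_m\in E$ be the rows of the matrix of nonspecial $a_j'$. The form of $T_1$ shows that the $x_i$ are orthonormal. We identify their span with $\C^m$. Its orthogonal complement $E'$ is nondegenerate of dimension $3-k$, and contains $f$, with $\langle f,f\rangle=0$. With respect to $E=\C^m\oplus E'$, write
\[
\widehat D=\begin{bmatrix}D&B\\B^*&D'\end{bmatrix},\qquad
\widehat M=\begin{bmatrix}M_0&G\\G^*&M'\end{bmatrix},
\]
where $*$ is the bilinear adjoint. The difference $M-M_0$ comes from the special terms. The form of $T_2$ gives $Bf=0$ and $\langle D'f,f\rangle=0$. Commutation gives
\begin{align}
DM_0-M_0D&=GB^*-BG^*,\label{eq:c1}\\
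DG+BM'&=M_0B+GD'.\label{eq:c2}
\end{align}

{\bf Case $k=3$.} Here $E'=0$, so $M_0$ commutes with $D$ and is diagonal. This contradicts (b).

{\bf Case $k=1$.} Let $(a_0,a)$ be the special vector. Then $g=Gf=v-a_0a$ and $\rho=\langle M'f,f\rangle=-a_0^2$. Since $v\ne0$, we have $f\ne0$. Choose $e\in E'$ with $\langle e,e\rangle=0$ and $\langle e,f\rangle=1$, and put $b=Be$. We have $D'f=pf$ for some $p$, and \eqref{eq:c2} applied to $f$ gives $(D-p)g=-\rho b$.

If $\rho=0$, then $Dv=pv$, contrary to (a). Otherwise the right side of \eqref{eq:c1} equals $g\wedge b=(Dg\wedge g)/\rho$. Hence $M-aa^T-gg^T/\rho$ commutes with $D$, contrary to (b).

{\bf Case $k=2$.} Now $\dim E'=1$, so $f=0$. The special terms sum to a quadratic form of rank at most $2$, hence to a product of two linear forms. Its zeroth row is $(0,v^T)$, so $M-M_0=yv^T+vy^T$ for some $y$. Let $b,g$ be the images under $B,G$ of a unit vector of $E'$. Equations \eqref{eq:c1} and \eqref{eq:c2} become
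\begin{equation}\label{eq:k2}
g\wedge b=v\wedge(\alpha+Dy)+y\wedge Dv,\qquad M_0b=(D-\delta)g+\delta'b,
\end{equation}
with scalars $\delta,\delta'$. By (b), $g\wedge b\ne0$. Since this matrix has rank $2$, the vectors $v,Dv,y,\alpha+Dy$ are dependent. There are two possibilities.

Suppose first that $y=(y_0+y_1D)v$. Then $g\wedge b=v\wedge(\alpha+\pi(D)v)$, where $\pi(s)=2y_0s+y_1s^2$. Thus $b,g\in\spn\{v,\alpha+\pi(D)v\}$, and \eqref{eq:k2} gives $Mb\in\mathcal K$. Since $b\ne0$ and $\pi(0)=0$, \eqref{eq:K} forces $\pi=0$ and $b\in\C\alpha$. Then $y=0$ and $M\alpha\in\spn\{v,Dv,\alpha,D\alpha\}$. By (a) and \eqref{eq:M}, this contradicts $\deg\chi=3$.

Otherwise there are $p,\beta_0,\beta_1$ such that, with $\Delta=D-p$,
\[
\Delta y=-\alpha-\beta_0v-\beta_1\Delta v,\qquad g\wedge b=(y-\beta_1v)\wedge\Delta v.
\]
Write $b=\lambda_1\Delta v+\lambda_2(y-\beta_1v)$. Multiplying the second equation of \eqref{eq:k2} by $\Delta$ shows that $\Delta Mb\in\mathcal K$, hence $M\Delta b\in\mathcal K$. But
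\[
\Delta b=-\lambda_2\alpha+(\lambda_1\Delta^2-2\lambda_2\beta_1\Delta-\lambda_2\beta_0)v.
\]
By \eqref{eq:K}, $\lambda_1=\beta_0=\beta_1=0$. Consequently $p\ne d_i$ and $y_i=\alpha_i/(p-d_i)$ for all $i$. Equation \eqref{eq:k2} now gives, for some $\lambda$,
\[
My\in\lambda(D-\delta)\Delta v+(y^Ty)v+\spn\{y,Dy\}.
\]
On the other hand, $\Delta My=-M\alpha+(v\wedge\alpha)y$. Comparing the coefficients of the $D^jv$ in $\Delta My$, we find
\[
-\chi(s)+\alpha^Ty=\lambda(s-\delta)(s-p)^2+(y^Ty)(s-p).
\]
The value and the derivative at $p$ give $\Phi(p)=\Phi'(p)=0$, contrary to (c).

{\bf Case $k=0$.} Here $M_0=M$, $Gf=v$ and $\langle M'f,f\rangle=0$. Complete $e_1=f$ to a basis of $E'$ with $\langle e_1,e_3\rangle=\langle e_2,e_2\rangle=1$ and the other products zero. Put $b_i=Be_i$ and $g_i=Ge_i$, and write
\[
D'e_1=pe_1+p'e_2,\qquad M'e_1=qe_1+q'e_2.
\]
Equation \eqref{eq:c1}, and equation \eqref{eq:c2} applied to $e_1$, give
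\begin{equation}\label{eq:k0}
g_2\wedge b_2=v\wedge(\alpha-b_3),\qquad(D-p)v=p'g_2-q'b_2.
\end{equation}
If $g_2\wedge b_2\ne0$, its column space contains $v$ and $(D-p)v$. If it is zero, then $g_2,b_2\in\C(D-p)v$ and $\alpha-b_3\in\C v$. In either case $g_2,b_2,b_3-\alpha\in\spn\{v,Dv\}$.

Write $b_2=\pi_2(D)v$ and $b_3=\alpha+\pi_3(D)v$, with $\pi_2,\pi_3$ of degree at most $1$. Applying \eqref{eq:c2} to $e_2$ and to $e_3$ gives
\[
p'g_3+\pi_2(D)Mv\in\spn\{\alpha,v,Dv,D^2v\},\qquad(D-p)g_3-\pi_3(D)Mv\in\mathcal K.
\]
If $p'=0$, the first relation forces $b_2=0$, contrary to \eqref{eq:k0}. Thus $p'\ne0$, and the two relations give $p'\pi_3(s)=-(s-p)\pi_2(s)$. Hence $\pi_2$ is a constant $\beta$. The first equation in \eqref{eq:k0} becomes $\beta\,Dv\wedge v=\beta\,v\wedge Dv$, so $\beta=0$. We have shown that $b_1=b_2=0$ and $b_3=\alpha$, that is,
\begin{equation}\label{eq:rec}
\widehat Dx_i=d_ix_i+\alpha_if.
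\end{equation}

The vectors $f,\widehat Df,\widehat D^2f$ now form a basis of $E'$. Let $\chi_0$ be the monic characteristic polynomial of $D'$ divided by $p'^2$. Then
\[
\chi_0(\widehat D)f=\sum_i\alpha_ix_i,\qquad\widehat Mf=v+\mu_0(\widehat D)f,
\]
with $\deg\mu_0\leq1$. Apply $\chi_0(\widehat D)$ to the second identity and project to $\C^m$. By \eqref{eq:rec}, $\widehat D^jx-D^jx\in E'$ for $x\in\C^m$ and $j\leq3$. We obtain $M\alpha=\chi_0(D)v+\mu_0(D)\alpha$, so $\chi_0=\chi$ by (a).

The smallest $\widehat D$-invariant subspace containing $f$ contains $E'$ and all $D^j\alpha$, so it equals $E$. As $\widehat D$ is diagonal, its entries $s_j'$ are distinct and all $f_j$ are nonzero. Equation \eqref{eq:rec} gives $s_j'\ne d_i$ and
\[
a_j'=f_j(1,X_1(s_j'),\dots,X_m(s_j')).
\]
The identity $\chi(\widehat D)f=\sum\alpha_ix_i$ gives $\Phi(s_j')=0$. The $a_j'$ are therefore the $a_j$, up to order and scale.

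Finally, after clearing denominators, the pairwise products of $1,X_1,\dots,X_m$ span all polynomials of degree at most $2m$. Since $m+3\leq2m+1$, the matrices $a_ja_j^T$ are independent. They thus determine the third factors.
\end{proof}

{\em Proof of Theorem \ref{th:sfs}.}
Take the data \eqref{eq:data}. The decomposition \eqref{eq:dec} is real, and Proposition \ref{prop:sfs} shows that it is the unique SFS-CPD over both fields.

Put $u=(0,v)$ and let $e_0$ be the zeroth unit vector. Since $T_1e_0=T_2e_0=0$, $T_3e_0=u$ and $e_0^Tu=0$, we have
\[
(I+\lambda ue_0^T)\,T_l\,(I-\lambda ue_0^T)^T=T_l\qquad(l=1,2,3).
\]
Thus any CPD $\sum x_j\otimes y_j\otimes c_j$ of $\mathcal T$, over either field, yields the CPDs
\[
\sum_j(x_j+\lambda x_{0j}u)\otimes(y_j-\lambda y_{0j}u)\otimes c_j,\qquad\lambda\in\mathbb R.
\]
Some $x_{0j}$ is nonzero, because $e_0^TT_3\ne0$. The corresponding first factor takes infinitely many directions, so there are infinitely many CPDs.\qquad\endproof

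\section{Conclusion}
Generic uniqueness at ranks of optimal order survives arbitrary analytic structure within the rank-$1$ terms. It is enough that the terms have separate parameters, that all modes but one have large $d$-rank, and that the remaining mode has large $k$-rank. For individual tensors, uniqueness of the SFS-CPD does not imply uniqueness of the CPD. The best constants in Theorem \ref{th:main} remain unknown. In particular, we have not decided whether a generic INDSCAL or symmetric tensor can have a shorter unstructured decomposition when its rank is close to the generic one.

\end{document}
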